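\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dR}{\mathbb{R}^d}
\newcommand{\dZ}{\mathbb{Z}^d}
\newcommand{\dm}{\mathsf{M}}
\newcommand{\db}{\mathsf{B}}
\newcommand{\dn}{\mathsf{N}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\gep}{\varepsilon}
\newcommand{\gL}{\Lambda}
\newcommand{\bs}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\WS}{\operatorname{WS}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[Nonhomogeneous Tight Wavelet Frames]{Nonhomogeneous Tight Wavelet Frames for Arbitrary Real Dilation Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

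\begin{abstract}
B.~Han proved that every real expansive matrix $\dm$ has a nonhomogeneous tight wavelet frame generated by one refinable function and one wavelet, both with $C^\infty$ Fourier transforms. We determine all real invertible matrices with this property. The answer consists of three explicit conditions, and it includes nonexpansive matrices exactly when the dimension is at least three. We then drop the smoothness of the Fourier transforms. If $\dm$ has any finitely generated nonhomogeneous wavelet frame, then it has a tight one with a single wavelet and with the best possible Sobolev exponent. For almost every $\dm$ with $|\det\dm|>1$, one refinable function and one wavelet are enough. A necessary condition for existence is that the length of the shortest nonzero vector of $(\dm^T)^j\dZ$ tend to infinity. We show that this condition is sufficient for $d\le 2$ and for no larger $d$, and that some planar matrices need exactly two refinable functions.
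\end{abstract}

\maketitle

\section{Introduction and Motivations}

In what follows $\dm$ is a $d\times d$ real invertible matrix. We write
\[
f_{\dm^j;k}(x):=|\det \dm|^{j/2}f(\dm^jx-k)\quad\mbox{and}\quad \hat f(\xi):=\int_{\dR}f(x)e^{-ix\cdot\xi}dx .
\]
Two at most countable families $\Phi,\Psi$ in $L_2(\dR)$ and an integer $J$ give the \emph{nonhomogeneous wavelet system}
\[
\WS_J(\Phi;\Psi):=\{\phi_{\dm^J;k} : k\in\dZ,\ \phi\in\Phi\}\cup\{\psi_{\dm^j;k} : j\ge J,\ k\in\dZ,\ \psi\in\Psi\}
\]
and the \emph{homogeneous wavelet system} $\WS(\Psi):=\{\psi_{\dm^j;k} : j\in\Z,\ k\in\dZ,\ \psi\in\Psi\}$. A \emph{tight frame} is a frame for $L_2(\dR)$ with both bounds equal to one. The matrix $\dm$ is \emph{expansive} if it has no eigenvalue in the closed unit disk.

For every expansive $\dm$, Han \cite[Theorem~2]{Han} constructed a tight frame $\WS_J(\{\phi\};\{\psi\})$ which comes from a filter bank and for which $\hat\phi,\hat\psi$ are compactly supported $C^\infty$ functions. Later work clarified the refinable structure of such systems \cite{Han17} and produced smooth band-limited multiresolution analyses for all real expansive matrices \cite{B}. Our aim is to remove the hypothesis that $\dm$ is expansive, and to replace it by conditions which are necessary as well as sufficient.

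Nonexpansive matrices have been studied at length for homogeneous systems. Dai, Larson and Speegle \cite{DLS} found wavelet sets for all expansive matrices. Speegle \cite{S} and Ionascu and Wang \cite{IW} treated diagonal and planar matrices, and Bownik and Lemvig \cite{BL} treated almost every matrix. Bownik and Speegle \cite{BS} then characterized the matrices having a wavelet set, through the divergence of a lattice counting series. Recently van Velthoven and Voigtlaender \cite{VV} found orthonormal wavelets for some matrices that have no wavelet set. These results do not settle the nonhomogeneous problem, in which the shifts of a finite family $\Phi$ must replace all the scales $j<J$ at once. For instance, $\operatorname{diag}(2,1)$ has a wavelet set, but by Theorem~\ref{thm:frame} below it has no nonhomogeneous frame with finite $\Phi$.

To state our results, put
\[
\db:=\dm^T,\quad \dn:=\db^{-1},\quad D:=|\det\dm|,\quad \gL:=2\pi\dZ,\quad \lambda_j:=\min_{k\in\gL\bs\{0\}}\|\db^jk\|.
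\]
Let $\rho$ be the spectral radius of $\dn$, and define
\[
\sigma:=\frac{\log D}{2\log\rho}\quad\mbox{if }\rho>1,\qquad \sigma:=+\infty\quad\mbox{if }\rho\le 1.
\]
Let $E\subseteq\dR$ be the largest $\db$-invariant subspace on which all eigenvalues of $\db$ have modulus at most one. Let $F$ be the smallest subspace which contains $E$ and is spanned by integer vectors. Consider the following conditions:
\begin{enumerate}
\item[(C1)] $\lambda_j\to\infty$ as $j\to+\infty$;
\item[(C2)] $\liminf_{j\to+\infty}\dist(\xi,\db^jF)>0$ for almost every $\xi\in\dR$;
\item[(C3)] $\|\dn^j\|$ tends either to $0$ or to $\infty$ as $j\to+\infty$.
\end{enumerate}
An expansive matrix has $E=F=\{0\}$ and satisfies all three. Our main result gives the exact range of matrices for smooth nonhomogeneous tight frames.

\begin{theorem}\label{thm:smooth}
For a $d\times d$ real invertible matrix $\dm$, the following are equivalent.
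\begin{enumerate}
\item[(a)] Conditions {\rm(C1)}, {\rm(C2)} and {\rm(C3)} hold.
\item[(b)] There is a tight frame $\WS_0(\Phi;\Psi)$ such that $\Phi$ is finite and $\hat\phi$ is continuous for every $\phi\in\Phi$.
\item[(c)] There are real-valued continuous functions $\phi,\psi$, belonging to the Sobolev space $H^\tau(\dR)$ for every $\tau<\sigma$, such that
\begin{enumerate}
\item[(i)] $\WS_J(\{\phi\};\{\psi\})$ is a tight frame for every $J\in\Z$, and so is $\WS(\{\psi\})$;
\item[(ii)] $\hat\phi$ and $\hat\psi$ are even $C^\infty$ functions whose supports have finite measure;
\item[(iii)] $\hat\psi$ is zero near the origin;
\item[(iv)] for each $k\in\dZ$ there are bounded $\gL$-periodic functions $a_k,b_k$, of class $C^\infty$ outside the closed null set $F+\gL$, with
\[
e^{-ik\cdot\db\xi}\hat\phi(\db\xi)=a_k(\xi)\hat\phi(\xi),\qquad e^{-ik\cdot\db\xi}\hat\psi(\db\xi)=b_k(\xi)\hat\phi(\xi),\qquad\xi\in\dR.
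\]
\end{enumerate}
\end{enumerate}
\end{theorem}

For every $d\ge3$ there are matrices satisfying (a) which have eigenvalues of modulus less than one, while for $d\le2$ only expansive matrices qualify. See the end of Section~3.

Many more matrices appear if the Fourier transforms may be discontinuous. Call a measurable set $U\subseteq\dR$ \emph{absorbing} if $\dn U\subseteq U$ and $\bigcup_{j\ge0}\db^jU$ has full measure. For expansive integer matrices, sets of this kind are familiar as generalized scaling sets \cite{BRS}. The \emph{multiplicity} of $U$ is the essential supremum of $\#(U\cap(\xi+\gL))$ over $\xi\in\dR$. Let $r(\dm)\in\N\cup\{\infty\}$ be the least multiplicity of an absorbing set. The next result says that $r(\dm)$ is the least possible size of $\Phi$, and that a single wavelet always suffices.

\begin{theorem}\label{thm:frame}
For a $d\times d$ real invertible matrix $\dm$ and $r\in\N$, the following are equivalent.
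\begin{enumerate}
\item[(a)] $r(\dm)\le r$.
\item[(b)] Some system $\WS_0(\Phi;\Psi)$ with $\#\Phi\le r$ is a frame for $L_2(\dR)$.
\item[(c)] There are real-valued continuous functions $\phi^1,\ldots,\phi^r,\psi$, belonging to $H^\tau(\dR)$ for every $\tau<\sigma$, such that $\WS(\{\psi\})$ and all $\WS_J(\{\phi^1,\ldots,\phi^r\};\{\psi\})$, $J\in\Z$, are tight frames.
\end{enumerate}
Moreover, {\rm(b)} implies {\rm(C1)}. If $\rho>1$, then the family $\Phi$ in {\rm(b)} is not contained in $H^\sigma(\dR)$. If $\hat\phi$ tends to zero at infinity for every $\phi\in\Phi$, then $\dm$ is expansive.
\end{theorem}

Thus the Sobolev exponent in both theorems is optimal. Also, for a nonexpansive matrix, $\phi$ in Theorem~\ref{thm:smooth} can be neither integrable nor band-limited.

It is natural to guess that (C1) is equivalent to $r(\dm)=1$, or at least to $r(\dm)<\infty$. Both guesses are right under mild growth assumptions on $\lambda_j$, but both are false in general.

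\begin{theorem}\label{thm:number}
Let $\dm$ be a $d\times d$ real invertible matrix.
\begin{enumerate}
\item[(i)] If $\gep>0$ and $\lambda_j\ge j^\gep$ for all large $j$, then $r(\dm)\le r$ for every $r\in\N$ with $2\sigma\gep r>1$.
\item[(ii)] We have $r(\dm)=1$ for almost every $\dm$ with $|\det\dm|>1$. We also have $r(\dm)=1$ whenever $\dm$ has algebraic entries, is diagonalizable over $\C$, and satisfies {\rm(C1)}.
\item[(iii)] For $d=2$, we have $r(\dm)<\infty$ if and only if {\rm(C1)} holds. In that case $r(\dm)\le2$, and the value $2$ occurs.
\item[(iv)] For every $d\ge3$ there is a matrix satisfying {\rm(C1)} with $r(\dm)=\infty$.
\end{enumerate}
\end{theorem}

For $d=1$, condition (C1) just says that $\dm$ is expansive. For $d\ge3$ and very slowly growing $\lambda_j$, the criterion in Theorem~\ref{thm:frame} remains exact, but we have no arithmetic formula for $r(\dm)$.

Section~2 relates frames to absorbing sets and proves Theorem~\ref{thm:frame}. Section~3 studies open absorbing sets and proves Theorem~\ref{thm:smooth}. Theorem~\ref{thm:number} is proved in Section~4.

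\section{Nonhomogeneous Wavelet Frames and Absorbing Sets}

In this section we pass from frames to absorbing sets and back. We begin with some conventions. The letters $c,C$ denote positive constants which may change from line to line, and $\Delta_R$ is the closed ball of radius $R$ about the origin. Two points are \emph{congruent} if their difference is in $\gL$. A set \emph{packs} if its multiplicity is at most one. A set of multiplicity at most $r$ has finite measure and is a disjoint union of $r$ sets that pack. Also,
\begin{equation}\label{pack}
|X\cap(Y+\gL)|\le|Y|\qquad\mbox{whenever $X$ packs.}
\end{equation}
Suppose that (C1) holds and $K$ is a bounded measurable set. Then $\dn^jK$ packs for all large $j$. Furthermore $D>1$ by Minkowski's theorem, so the root test gives
\begin{equation}\label{sob}
\sum_{j=0}^\infty\int_{\dn^jK}(1+\|\xi\|^2)^\tau d\xi\le C\sum_{j=0}^\infty D^{-j}(1+\|\dn^j\|^2)^\tau<\infty,\qquad 0\le\tau<\sigma.
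\end{equation}
In this case we fix positive numbers $\tau_n<\sigma$ increasing to $\sigma$.

For $f\in L_2(\dR)$ with $\ff:=\hat f$ and a family $G$ in $L_2(\dR)$, Parseval's identity for Fourier series gives
\begin{equation}\label{Q}
\begin{split}
Q_j(\ff;G)&:=(2\pi)^d\sum_{g\in G}\sum_{k\in\dZ}|\langle f,g_{\dm^j;k}\rangle|^2\\
&=\sum_{g\in G}\int_{\dR/\db^j\gL}\Big|\sum_{v\in\db^j\gL}\ff(\xi+v)\ol{\hat g(\dn^j(\xi+v))}\Big|^2d\xi.
\end{split}
\end{equation}
If each product $\ff(\db^j\cdot)\hat g$ with $g\in G$ vanishes outside a set that packs, then \eqref{Q} reduces to
\begin{equation}\label{Qdiag}
Q_j(\ff;G)=\int_{\dR}|\ff(\xi)|^2\sum_{g\in G}|\hat g(\dn^j\xi)|^2d\xi.
\end{equation}

\begin{prop}\label{prop:nec}
Let $r\in\N$, and let $\WS_0(\Phi;\Psi)$ be a frame with bounds $C_1,C_2$ and $\#\Phi\le r$. Define
\begin{equation}\label{ht}
h(\xi):=\sum_{\phi\in\Phi}|\hat\phi(\xi)|^2,\qquad t(\xi):=\sum_{j=0}^\infty\sum_{\psi\in\Psi}|\hat\psi(\dn^j\xi)|^2.
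\end{equation}
Then {\rm(C1)} holds. For almost every $\xi$, we have $C_1\le h(\xi)+t(\xi)\le C_2$ and $t(\dn^j\xi)\to0$ as $j\to+\infty$. The set $U:=\{t<C_1/(r+1)\}$ is absorbing and has multiplicity at most $r$.
\end{prop}

\begin{proof}
By dilation, every $\WS_J(\Phi;\Psi)$ is a frame with the same bounds (see \cite[Proposition~4]{Han}):
\begin{equation}\label{frame}
C_1\|\ff\|_2^2\le Q_J(\ff;\Phi)+\sum_{j=J}^\infty Q_j(\ff;\Psi)\le C_2\|\ff\|_2^2,\qquad J\in\Z.
\end{equation}
The series tends to zero as $J\to+\infty$, and the seminorms $Q_J(\cdot;\Phi)^{1/2}$ are uniformly bounded. Hence
\begin{equation}\label{liminf}
\liminf_{n\to\infty}Q_{j_n}(\ff_n;\Phi)\ge C_1\|\ff\|_2^2\qquad\mbox{if $j_n\to+\infty$ and $\ff_n\to\ff$ in $L_2(\dR)$.}
\end{equation}
As usual, the upper bound also gives $\sum_{k\in\gL}|\hat\phi(\cdot+k)|^2\le C_2$ almost everywhere for $\phi\in\Phi$.

Suppose that (C1) fails. Then there is a bounded sequence of nonzero vectors $v_n\in\db^{j_n}\gL$ with $j_n\to+\infty$. Taking integer multiples and a subsequence, we may assume that $\|v_n\|>2$ and that $v_n$ converges. Fix $m\in\N$ and let $\ff_{n,i}:=\chi_{\Delta_1+iv_n}$ for $1\le i\le m$. On a coset $\xi+\db^{j_n}\gL$, these functions give $m$ orthogonal sequences, each of squared norm $\#(\Delta_1\cap(\xi+\db^{j_n}\gL))$. By Bessel's inequality and \eqref{Q},
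\[
\sum_{i=1}^mQ_{j_n}(\ff_{n,i};\Phi)\le rC_2|\Delta_1|.
\]
Now \eqref{liminf} yields $mC_1\le rC_2$ for every $m$, which is absurd. This proves (C1).

In particular $\delta:=\inf_{j\ge0}\lambda_j>0$. If the support of $\ff$ has diameter less than $\delta$, then \eqref{Qdiag} applies for all $j\ge0$, so that
\[
Q_0(\ff;\Phi)=\int|\ff|^2h,\qquad \sum_{j=0}^\infty Q_j(\ff;\Psi)=\int|\ff|^2t.
\]
Therefore $C_1\le h+t\le C_2$ almost everywhere. Since $t(\dn^j\xi)$ is a tail of the series defining $t(\xi)$, it decreases in $j$, with limit zero for almost every $\xi$. Thus $U$ is absorbing.

Suppose that $U$ has multiplicity greater than $r$. Then there are distinct $k_0,\ldots,k_r\in\gL$ and a set $X$ of positive measure and diameter less than $\delta$ with $X+k_i\subseteq U$ for all $i$. For $\xi\in X$, choose measurably a unit vector $(u_0(\xi),\ldots,u_r(\xi))\in\C^{r+1}$ solving the at most $r$ equations
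\[
\sum_{i=0}^ru_i(\xi)\ol{\hat\phi(\xi+k_i)}=0,\qquad\phi\in\Phi.
\]
Put $\ff_i:=(u_i\chi_X)(\cdot-k_i)$ and $\ff:=\sum_i\ff_i$. The sets $X+k_i$ are disjoint, $Q_0(\ff;\Phi)=0$, and
\[
\sum_{j=0}^\infty Q_j(\ff;\Psi)\le(r+1)\sum_{i=0}^r\int|\ff_i|^2t<C_1\|\ff\|_2^2.
\]
This contradicts \eqref{frame}.
\end{proof}

To reduce the number of wavelets to one, we move pieces of a dilation tile to widely separated scales and resolve overlaps in favor of the later piece. This device comes from the construction of wavelet sets; see \cite{S,IW,BS}.

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
The implication (c)$\Rightarrow$(b) is trivial. By Proposition~\ref{prop:nec}, (b) implies both (a) and (C1).

(a)$\Rightarrow$(c). Let $U$ be absorbing with multiplicity at most $r$. Passing to $U\cap(-U)$, we may assume $U=-U$. Put $W_0:=U\bs\dn U$. Up to a null set, $\dn U$ and the sets $\db^jW_0$, $j\ge0$, partition $\dR$. Split $\dn U$ and $W_0$ into sets that pack, and use their characteristic functions as the Fourier transforms of generators. By \eqref{Qdiag} this gives a finitely generated nonhomogeneous tight frame. Hence (C1) holds and $D>1$. Consequently $|\dn^jU|\to0$, and the sets $\db^jW_0$, $j\in\Z$, partition $\dR$ up to a null set.

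Let $K_n:=W_0\cap\Delta_n$. Using \eqref{sob}, choose integers $0=J_0<J_1<\cdots$ such that, for $n\ge1$, the set $\dn^{J_n}K_n$ packs and
\begin{equation}\label{Jn}
D^{J_{n-1}-J_n}|U|\le2^{-n},\qquad\sum_{j\ge J_n}\int_{\dn^jK_n}(1+\|\xi\|^2)^{\tau_n}d\xi\le2^{-n}.
\end{equation}
Let $K_n'$ consist of those $\xi\in K_n$ for which $\dn^{J_n}\xi\notin\gL+\bigcup_{m>n}\dn^{J_m}K_m$. By \eqref{pack} and \eqref{Jn},
\[
|K_n\bs K_n'|\le\sum_{m>n}D^{J_n-J_m}|U|\le2^{-n}.
\]
So the sets $K_n'$ cover almost all of $W_0$. Define
\[
W:=\bigcup_{n\ge1}\dn^{J_n}\Big(K_n'\bs\bigcup_{m<n}K_m'\Big),\qquad S:=\bigcup_{j\ge1}\dn^jW\subseteq U.
\]
Both sets are symmetric about the origin, $W$ packs, and the sets $\db^jW$, $j\in\Z$, partition $\dR$ up to a null set. Split $S\cap\{\xi:\sin\xi_1>0\}$ into $r$ sets $S_1,\ldots,S_r$ that pack. Each $S_\ell\cup(-S_\ell)$ also packs. Put $\widehat{\phi^\ell}:=\chi_{S_\ell\cup(-S_\ell)}$ and $\hat\psi:=\chi_W$. These functions are real, even and integrable, so $\phi^\ell$ and $\psi$ are real-valued and continuous. The tight frame identities follow from \eqref{Qdiag}, and the Sobolev regularity follows from \eqref{Jn}.

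For the last two assertions, assume (b) and take $h$ and $U$ from Proposition~\ref{prop:nec}. Then $h\ge C_1/2$ almost everywhere on $U$. If $\rho>1$, take a nonzero linear map $\ell:\dR\to\C$ with $\ell\circ\dn=\mu\ell$ and $|\mu|=\rho$. Since $D>1$, there is a set $K\subseteq U\bs\dn U$ of positive measure on which $|\ell|\ge c$. The sets $\dn^jK$, $j\ge0$, are disjoint subsets of $U$, and hence
\[
\int\|\xi\|^{2\sigma}h(\xi)d\xi\ge c\sum_{j=0}^\infty D^{-j}\rho^{2\sigma j}=\infty.
\]
Finally, if $h$ tends to zero at infinity, then $U$ is bounded up to a null set. Thus $\limsup_j\|\dn^j\xi\|\le C$ for almost every $\xi$. Applying this to $m\xi$ for all $m\in\N$ gives $\dn^j\xi\to0$ for almost every $\xi$. So $\dm$ is expansive.
\end{proof}

\section{Smooth Nonhomogeneous Tight Framelets}

Continuous Fourier transforms lead to open absorbing sets, which we study in this section. Note that $E=\db^jE\subseteq\db^jF$ for all $j\in\Z$, although $F$ need not be invariant. Since $F$ is spanned by integer vectors, $F/(F\cap\gL)$ is a torus, $F+\gL$ is closed, and the points of $\gL\bs F$ stay at a positive distance from $F$.

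The necessity of (C2) and (C3) rests on the following obstruction. We write $E_R:=E\cap\Delta_R$, and measure subsets of $E$ by the Lebesgue measure of $E$.

\begin{lemma}\label{lem:spread}
Suppose that $E\ne\{0\}$, and let $U\subseteq\dR$ be an open set of finite multiplicity. Then there are $R,\gep>0$ such that
\[
|\{y\in E_R : x+\dn^jy\notin U\}|\ge\gep|E_R|\qquad\mbox{for all $x\in F$ and $j\ge0$.}
\]
\end{lemma}

\begin{proof}
Since $U$ is open, $\#(U\cap(x+\gL))$ is bounded by the multiplicity at every point $x$. Let $x_0$ maximize this number over $F$, and let $x_0+k_1,\ldots,x_0+k_m$, $m\ge0$, be the corresponding points of $U$. Take a bounded relatively open neighborhood $V$ of $x_0$ in $F$ with $V+k_i\subseteq U$ for all $i$. By maximality, $U\cap(V+\gL)=\bigcup_i(V+k_i)$, which is a bounded set.

There is a continuous $\gL$-periodic function with values in $[0,1]$ which equals one at $x_0$ and vanishes on the closed set $(F+\gL)\bs(V+\gL)$. Approximating it uniformly from below, we get a real trigonometric polynomial $p(\xi)=\sum_{n\in\dZ}c_ne^{in\cdot\xi}$ such that $p\le\chi_{V+\gL}$ on $F$ and
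\[
3\gep:=\sum_{n\perp F}c_n>0.
\]
Indeed, this sum is the mean of $p$ over the torus $F/(F\cap\gL)$.

Let $n\in\dZ$ not be orthogonal to $F$. By the minimality of $F$, it is not orthogonal to $E$. The norms of the functionals $y\mapsto n\cdot\dn^jy$ on $E$, $j\ge0$, are then bounded away from zero. To see this, triangularize the adjoint of $\dn|_E$ over $\C$. Each application multiplies the last nonzero coordinate of a functional by an eigenvalue, whose modulus is at least one. The Fourier transform of the unit ball of $E$ vanishes at infinity. Hence the mean of $e^{in\cdot\dn^jy}$ over $y\in E_R$ tends to zero as $R\to\infty$, uniformly in $j\ge0$.

It follows that for large $R$, all $x\in F$ and all $j\ge0$, the mean of $p(x+\dn^jy)$ over $E_R$ is at least $2\gep$. As $x+\dn^jy\in F$, we get $x+\dn^jy\in V+\gL$ on a subset of $E_R$ of measure at least $2\gep|E_R|$. On the other hand $|\det(\dn|_E)|\ge1$. So $x+\dn^jy$ lies in the bounded set $U\cap(V+\gL)$ only for $y$ in a set of measure at most $C$, where $C$ does not depend on $x,j,R$. It remains to take $R$ so large that $C\le\gep|E_R|$.
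\end{proof}

In Han's construction, $\hat\phi$ lives on a small ball whose closure is mapped into its interior by $\dn$. The next lemma replaces that ball by a union of bounded pieces which escape to infinity while approaching $F$.

\begin{lemma}\label{lem:trap}
Suppose that {\rm(C1)} and {\rm(C2)} hold and that $\|\dn^j\|\to\infty$. Then there are an open absorbing set $O=-O$ and a closed set $V$ such that $\dn\ol O\subseteq O$, $\db\ol O\subseteq V$, and
\begin{enumerate}
\item[(1)] $V$ contains no two distinct congruent points, and $0\notin V$;
\item[(2)] $\{\xi\in V:\dist(\xi,F)\ge\eta\}$ is bounded for every $\eta>0$;
\item[(3)] $\int_V(1+\|\xi\|^2)^\tau d\xi<\infty$ for every $\tau<\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\|\dn^j\|\to\infty$, the Jordan form gives a nonzero linear map $\ell:\dR\to\C$ with $\ell\circ\dn=\mu\ell$ such that one of the following holds: $|\mu|>1$; or $|\mu|=1$ and another linear map $\ell'$ satisfies $\ell'\circ\dn^j=\mu^j(\ell'+j\ell)$. In both cases $\|\dn^j\xi\|\to\infty$ uniformly on compact subsets of $\dR\bs\ker\ell$. Put
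\[
Z:=\ker\ell\cup\{\xi:\liminf_{j\to+\infty}\dist(\xi,\db^jF)=0\}.
\]
The lower limit is a Lipschitz function of $\xi$, so $Z$ is closed. It is symmetric, and it is a null set by (C2). In particular $F\ne\dR$, and we put $\eta_0:=\dist(\gL\bs F,F)>0$. By the definition of $E$, there is $0<q<1$ with
\begin{equation}\label{toE}
\dist(\dn^l\xi,E)\le Cq^l\|\xi\|,\qquad\xi\in\dR,\ l\ge0.
\end{equation}

We claim that for each compact $K\subseteq\dR\bs Z$ there is $J(K)\ge0$ such that
\begin{equation}\label{claim}
\bigcup_{j\ge J(K)}\dn^jK\quad\mbox{misses $F+\gL$ and has no two distinct congruent points.}
\end{equation}
By compactness and \eqref{toE}, there is $\eta>0$ such that, for all large $j$,
\begin{equation}\label{two}
\dist(\xi,\db^jF)\ge\eta\quad\mbox{and}\quad\dist(\dn^j\xi,F)<\eta_0/2,\qquad\xi\in K.
\end{equation}
The first inequality gives $\dn^j\xi\notin F$, and then the second gives $\dn^j\xi\notin F+\gL$. Next suppose that $\dn^j\xi-\dn^{j+l}\xi'=k\in\gL\bs\{0\}$, where $\xi,\xi'\in K$, $l\ge0$ and $j$ is large. By \eqref{two} we have $\dist(k,F)<\eta_0$, so $k\in F$. Thus $\xi-\dn^l\xi'=\db^jk\in\db^jF$, and
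\[
\eta\le\dist(\xi,\db^jF)=\dist(\dn^l\xi',\db^jF)\le\dist(\dn^l\xi',E)\le Cq^l\|\xi'\|.
\]
Hence $l$ is bounded in terms of $K$ alone, and so is $\lambda_j\le\|\xi-\dn^l\xi'\|$. By (C1) this is impossible for large $j$, which proves \eqref{claim}.

For $s>0$ let $\Omega_s:=\{\xi:\|\xi\|<s,\ \dist(\xi,Z)>1/s\}$. These sets are open and symmetric, they exhaust $\dR\bs Z$, and $\ol{\Omega_s}\subseteq\Omega_{s'}$ for $s<s'$. Put $K_n:=\ol{\Omega_n}$. We choose $J_n\ge J(K_n)$ recursively and set $V_n:=\bigcup_{j\ge J_n}\dn^jK_n$. Once $J_1,\ldots,J_{n-1}$ are chosen, the set
\[
A_n:=\bigcup_{m<n}\ \bigcup_{J_m\le j<J(K_n)}\dn^jK_m
\]
is compact and misses $F+\gL$ by \eqref{claim}. By \eqref{toE}, \eqref{sob} and the choice of $\ell$, we can take $J_n$ so large that $V_n+\gL$ misses $A_n$ and
\[
\|\xi\|>n\quad\mbox{and}\quad\dist(\xi,F)<1/n\quad\mbox{on }V_n,\qquad\int_{V_n}(1+\|\xi\|^2)^{\tau_n}d\xi\le2^{-n}.
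\]
The compact sets $\dn^jK_n$, $n\ge1$, $j\ge J_n$, form a locally finite family. Hence $V:=\bigcup_nV_n$ is closed. It omits the origin and satisfies (2) and (3). For $m\le n$ we have $V_m\subseteq A_n\cup\bigcup_{j\ge J(K_n)}\dn^jK_n$. So no point of $V_m$ is congruent to a different point of $V_n$, and (1) follows.

Finally, let
\[
O:=\bigcup_{n\ge1}\ \bigcup_{j>J_n}\dn^j\Omega_{n-1/(j+1)}.
\]
This set is open and symmetric. By local finiteness, its closure is the union of the closures of its pieces. Therefore $\dn\ol O\subseteq O$ and $\db\ol O\subseteq V$. Every $\xi\notin Z$ lies in some $\Omega_{n-1/2}$, so $O$ is absorbing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
The implication (c)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(a). Let $\#\Phi\le r$ and define $h,t$ by \eqref{ht}. By Proposition~\ref{prop:nec}, (C1) holds, and for almost every $\xi$ we have $h(\xi)=1-t(\xi)$ and $h(\dn^j\xi)\to1$. Since $h$ is continuous, $h(\dn\xi)\ge h(\xi)$ holds everywhere. Hence $U:=\{h>r/(r+1)\}$ is an open absorbing set of multiplicity at most $r$. If $E=\{0\}$, then (C2) and (C3) are obvious. Otherwise take $R$ and $\gep$ from Lemma~\ref{lem:spread}.

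Suppose that (C2) fails. The increasing union $U_\infty:=\bigcup_{j\ge0}\db^jU$ has full measure. By Fubini's theorem there is a point $\xi$ with $\liminf_j\dist(\xi,\db^jF)=0$ such that $\xi+y\in U_\infty$ for almost every $y\in E$. Choose a compact $K\subseteq E_R$ with $|K|>(1-\gep)|E_R|$ and $\xi+K\subseteq U_\infty$. By compactness, there are $J\ge0$ and $\eta>0$ such that $\xi'+K\subseteq\db^JU$ whenever $\|\xi'-\xi\|<\eta$. We can choose such a point $\xi'$ in $\db^jF$ for some $j\ge J$. Then $x:=\dn^j\xi'\in F$ and $x+\dn^jK\subseteq U$, contrary to Lemma~\ref{lem:spread}.

Suppose that (C3) fails. Then $\rho=1$, and the eigenvalues of $\dn$ of modulus one are semisimple. So a subsequence $\dn^{j_n}$ converges to a projection $\Pi$ onto $E$. For almost every $\xi$ we get $h(\Pi\xi)=\lim_nh(\dn^{j_n}\xi)=1$. By continuity $h=1$ on $E$, that is, $E\subseteq U$. This contradicts Lemma~\ref{lem:spread} with $x=0$ and $j=0$.

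(a)$\Rightarrow$(c). If $\|\dn^j\|\to\infty$, take $O$ and $V$ from Lemma~\ref{lem:trap}. If $\|\dn^j\|\to0$, follow \cite{Han}: let $O$ be an open ball about the origin in a norm for which $\dn$ is a strict contraction, so small that $V:=\db\ol O$ has no two distinct congruent points. In both cases $\dn\ol O$ and $\dR\bs O$ are disjoint symmetric closed sets. Hence there is an even $C^\infty$ function $\theta:\dR\to[0,\pi/2]$ which equals $\pi/2$ on the first set and $0$ on the second. Define
\[
\hat\phi(\xi):=\sin\theta(\xi),\qquad\hat\psi(\xi):=\hat\phi(\dn\xi)\cos\theta(\xi).
\]
These are bounded real even $C^\infty$ functions supported in $V$. So (ii) holds, and $\phi,\psi$ are real-valued, continuous, and in $H^\tau(\dR)$ for $\tau<\sigma$. Item (iii) holds because $0\notin V$ in the first case, and because $\theta=\pi/2$ near the origin in the second.

If $\theta(\xi)\ne0$, then $\xi\in O$ and $\hat\phi(\dn\xi)=1$. Therefore
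\begin{equation}\label{rel}
\hat\phi(\xi)\hat\phi(\dn\xi)=\hat\phi(\xi),\qquad\hat\phi(\xi)^2+\hat\psi(\xi)^2=\hat\phi(\dn\xi)^2,\qquad\xi\in\dR.
\end{equation}
For almost every $\xi$, we have $\hat\phi(\dn^j\xi)\to1$ as $j\to+\infty$, since $O$ is absorbing. We also have $\hat\phi(\dn^j\xi)\to0$ as $j\to-\infty$, since the sets $\dn^lO$, $l\ge0$, decrease to a null set. Telescoping in \eqref{rel} gives, almost everywhere,
\[
\hat\phi(\dn^J\xi)^2+\sum_{j=J}^\infty\hat\psi(\dn^j\xi)^2=1=\sum_{j\in\Z}\hat\psi(\dn^j\xi)^2.
\]
Since $V$ packs, (i) follows from \eqref{Qdiag}.

Let $a_k$ and $b_k$ be the $\gL$-periodizations of
\[
e^{-ik\cdot\db\xi}\hat\phi(\db\xi)\qquad\mbox{and}\qquad e^{-ik\cdot\db\xi}\hat\phi(\dn\xi)\cos\theta(\db\xi),
\]
respectively. Both functions are supported in $V$. So the periodizations are bounded by one and agree with these functions on $V$. The identities in (iv) now follow from \eqref{rel}. The periodizing sums are locally finite outside $F+\gL$ by Lemma~\ref{lem:trap}(2), and they are locally finite everywhere if $V$ is bounded. This proves (iv).
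\end{proof}

We close the section with some cases of Theorem~\ref{thm:smooth}. Suppose that (C2) holds, $d\le2$ and $E\ne\{0\}$. Since $F\ne\dR$, we must have $d=2$, and $E=F$ is a line containing a nonzero integer vector. The eigenvalue of $\db$ on this line has modulus at most one, so (C1) fails. Thus only expansive matrices qualify for $d\le2$.

For $d\ge3$, let $\dm=\dm_1\oplus\dm_2$, where $\dm_2$ is expansive, and $\dm_1$ satisfies (C1) and has an eigenvalue of modulus less than one. All the spaces $\db^jF$ lie in the first summand, so (C1)--(C3) hold. One may take $\dm_1=\left[\begin{smallmatrix}3&1\\1&1\end{smallmatrix}\right]$, which has eigenvalues $2\pm\sqrt2$ and satisfies $\dm_1^2\Z^2=2\Z^2$.

Condition (C2) can be delicate. Let $\db$ act on $\R^3$ as multiplication by $1/2$ on the line $E$ spanned by $(1,\sqrt2,0)$, and as three times the rotation through an angle $\vartheta$ on $E^\perp$. For $k\in\Z^3\bs\{0\}$ we have $\dist(k,E)\ge c/\|k\|$, and hence
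\[
\|\db^jk\|\ge\max\{2^{-j}\|k\|,\ 3^jc/\|k\|\}\ge c^{1/2}(3/2)^{j/2},\qquad j\ge0.
\]
So (C1) and (C3) hold, and $r(\dm)=1$ for every $\vartheta$ by Theorem~\ref{thm:number}(i). Here $F=\R^2\times\{0\}$, and $\db^jF$ is this plane rotated about $E$ through the angle $j\vartheta$. Consequently a tight frame with smooth $\hat\phi,\hat\psi$ exists if and only if $\vartheta/\pi$ is rational.

\section{The Minimum Number of Generators}

In this section we estimate $r(\dm)$. We first give a criterion for upper bounds, then construct the counterexamples, and finally prove Theorem~\ref{thm:number}. For $D>1$, the set $T_R:=\bigcup_{l\ge0}\dn^l\Delta_R$ has finite measure. Given $r\in\N$, define
\[
X_{R,j}:=\{\xi\in\Delta_R:\#\big((\dn^j\xi+\gL)\cap\dn^jT_R\big)>r\}.
\]

\begin{lemma}\label{lem:BC}
If $D>1$ and $\sum_{j\ge0}|X_{R,j}|<\infty$ for every $R>0$, then $r(\dm)\le r$.
\end{lemma}

\begin{proof}
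For fixed $m$ and $j$, the measure of $\{\xi\in\Delta_m:\dn^j\xi\in Y+\gL\}$ is at most a constant times $|Y|$. So we can choose integers $0=I_0<I_1<\cdots$ such that, for $m\ge1$,
\[
\sum_{j\ge I_m}|X_{m+1,j}|\le2^{-m},\qquad\sum_{0\le j<I_{m-1}}|\{\xi\in\Delta_m:\dn^j\xi\in\dn^{I_m}T_m+\gL\}|\le2^{-m}.
\]
For $n\ge1$ and $I_n\le j<I_{n+1}$, call $\xi$ \emph{good at time $j$} if $\xi\in\Delta_n\bs X_{n+1,j}$ and $\dn^j\xi\notin\dn^{I_m}T_m+\gL$ for all $m\ge n+2$. By the Borel--Cantelli lemma, almost every $\xi$ is good at all large times. Hence
\[
U:=\{\dn^j\xi : j\ge I_1,\ \xi\mbox{ is good at every time }j'\ge j\}
\]
is absorbing. Suppose that it contains $r+1$ distinct congruent points $\dn^{j_i}\xi_i$, where $j_0\le\cdots\le j_r$ and $\xi_i$ is good at time $j_i$. Let $I_n\le j_0<I_{n+1}$. If $I_m\le j_i<I_{m+1}$, then $\dn^{j_i}\xi_i\in\dn^{I_m}T_m$, and so $m\le n+1$ because $\xi_0$ is good at time $j_0$. Thus all $r+1$ points lie in $\dn^{j_0}T_{n+1}$. This contradicts $\xi_0\notin X_{n+1,j_0}$.
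\end{proof}

For the counterexamples it is convenient to fix the matrix and vary the lattice. Let $n:=d-1\ge1$ and $\kappa:=n(2n+5)+1$. For $(x,y)\in\R\times\R^n$ and $\alpha\in\R^n$, put
\[
\db_0(x,y):=(2^\kappa x,y/2),\qquad\Gamma_\alpha:=\{(k\cdot\alpha-p,k):k\in\Z^n,\ p\in\Z\},
\]
and $\omega_\alpha(k):=\|k\|^\kappa\dist(k\cdot\alpha,\Z)$. Call $\alpha$ \emph{Diophantine} if $\inf_{k\ne0}\|k\|^{n+1}\dist(k\cdot\alpha,\Z)>0$. Almost every $\alpha$ is Diophantine, by the Borel--Cantelli lemma.

Let $z:=(1,2^{1/n},\ldots,2^{(n-1)/n})$. Taking norms in the field $\mathbb Q(2^{1/n})$, we find $c_0>0$ with $|m\cdot z|\ge c_0\|m\|^{-n}$ for all $m\in\Z^n\bs\{0\}$. Put $c_1:=2^{-\kappa-1}c_0$. Let $\mathcal G$ be the compact set of maps $g(x,y)=(sx,s'Oy)$, where $s,s'\in[1,2]$ and $O$ is an orthogonal matrix. These maps commute with $\db_0$.

The next lemma plants prescribed vectors in some $\db_0^j\Gamma_\alpha$ while keeping a lower bound on $\omega_\alpha$. We shall iterate it, in the manner of the classical constructions of Khintchine and Jarn\'ik. Its proof uses the following consequence of a theorem of Elizalde and Woods \cite[Theorem~1]{EW}. Consider $n$ axis-parallel cubes in $\R^{n+1}$ of side $L$, whose distances from the origin are bounded by a fixed polynomial in $L$. If $L$ is large, then one can pick an integer vector in each cube so that these $n$ vectors are a $\Z$-basis of the set of all integer vectors in their real span.

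\begin{lemma}\label{lem:plant}
Let $\alpha^*$ be Diophantine, $R\ge1$, $g\in\mathcal G$, $0<\gep<1$ and $J\in\N$. Then there is a Diophantine $\alpha$ with $\|\alpha-\alpha^*\|<\gep$ such that
\begin{enumerate}
\item[(1)] for some $j\ge J$, each of the vectors $g(z_i,Re_i)$, $1\le i\le n$, is at distance less than $\gep$ from $\db_0^j\Gamma_\alpha$;
\item[(2)] $\omega_\alpha(k)\ge\min\{c_1R^\kappa,(1-\gep)\omega_{\alpha^*}(k)\}$ for all $k\in\Z^n\bs\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g(x,y)=(sx,s'Oy)$, $Y:=s'RO$ and $q:=2^j$. We take $j$ large, and all constants below are independent of $j$. By the result just quoted, there are integer vectors $(p_i,k_i)$, $1\le i\le n$, forming a basis of the integer vectors in their span, with
\[
k_i=qYe_i+\mathcal O(q^{1/2}),\qquad p_i=qYe_i\cdot\alpha^*+\mathcal O(q^{1/2}).
\]
Let $K$ be the matrix with columns $k_i$, and let $p:=(p_1,\ldots,p_n)^T$. Then $\|K\|\le Cq$ and $\|K^{-1}\|\le2/(qR)$. The point $\beta:=(K^T)^{-1}p$ satisfies $\beta=\alpha^*+\mathcal O(q^{-1/2})$. Let $\mathcal A$ be the ball with center $\beta+q^{-\kappa}s(K^T)^{-1}z$ and radius $\varrho:=q^{-\kappa-2n-4}$. For $\alpha\in\mathcal A$ we have
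\[
\alpha=\beta+\mathcal O(q^{-\kappa-1}),\qquad z':=q^\kappa(K^T\alpha-p)=sz+\mathcal O(q^{-2n-3}).
\]
Since $\db_0^j(k_i\cdot\alpha-p_i,k_i)=(z_i',k_i/q)$, item (1) and $\|\alpha-\alpha^*\|<\gep$ hold throughout $\mathcal A$. We check (2) in four cases.

\emph{Case 1: $\|k\|\le q^{1/(2n+5)}$.} Then $|k\cdot(\alpha-\alpha^*)|\le C\|k\|q^{-1/2}=o(1)\|k\|^{-n-1}$, uniformly in $k$. As $\alpha^*$ is Diophantine, $\omega_\alpha(k)\ge(1-\gep)\omega_{\alpha^*}(k)$.

\emph{Case 2: $q^{1/(2n+5)}<\|k\|\le q^3$ and $k\notin K\Z^n$.} The vector $(k\cdot\beta,k)$ is the combination of the $(p_i,k_i)$ with coefficient vector $K^{-1}k\notin\Z^n$. Hence $k\cdot\beta\notin\Z$, and so $\dist(k\cdot\beta,\Z)\ge|\det K|^{-1}\ge cq^{-n}$. Since $|k\cdot(\alpha-\beta)|\le Cq^{2-\kappa}=o(q^{-n})$, we obtain $\omega_\alpha(k)\ge cq^{\kappa/(2n+5)-n}\ge c_1R^\kappa$.

\emph{Case 3: $\|k\|\le q^3$ and $k=Km$ with $m\in\Z^n\bs\{0\}$.} Then $\|m\|\le2\|k\|/(qR)\le2q^2$ and $k\cdot\alpha=m\cdot p+q^{-\kappa}m\cdot z'$. The last term is less than $1/2$ in modulus. Moreover,
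\[
|m\cdot z'|\ge c_0\|m\|^{-n}-C\|m\|q^{-2n-3}\ge\tfrac12c_0\|m\|^{-n}.
\]
Therefore $\omega_\alpha(k)\ge(R\|m\|/2)^\kappa\cdot\frac12c_0\|m\|^{-n}\ge c_1R^\kappa$.

\emph{Case 4: $\|k\|>q^3$.} For $0<u<1$, the set where $\dist(k\cdot\alpha,\Z)<u$ meets $\mathcal A$ in at most $2\varrho\|k\|+3$ slabs of width $2u/\|k\|$. So it occupies a fraction at most $Cu/\varrho$ of $\mathcal A$. Take $u=c_1R^\kappa\|k\|^{-\kappa}$ and sum over $\|k\|>q^3$. We find that (2) fails on a fraction at most $Cq^{3(n-\kappa)}/\varrho=Cq^{5n+4-2\kappa}=o(1)$ of $\mathcal A$.

Thus (2) holds on a subset of $\mathcal A$ of positive measure, which contains a Diophantine point.
\end{proof}

\begin{prop}\label{prop:example}
For $d=2$ there is a matrix satisfying {\rm(C1)} with $r(\dm)>1$. For each $d\ge3$ there is a matrix satisfying {\rm(C1)} with $r(\dm)=\infty$.
\end{prop}

\begin{proof}
A linear map taking $\Gamma_\alpha$ onto $\gL$ conjugates $\db_0$ to a matrix $\db=\dm^T$. So we may check (C1) and compute multiplicities using the pair $(\db_0,\Gamma_\alpha)$.

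\emph{Step 1: finite configurations.} For an integer $R\ge3$, let $L_R:=\{(m\cdot z,Rm):m\in\Z^n\}$. Put $r_R:=1$ if $n=1$, and $r_R:=R$ if $n\ge2$. There are distinct points $P_0,\ldots,P_{r_R}$ in one coset of $L_R$ whose coordinates satisfy $1<x\|y\|^\kappa<2$. For $n=1$, take $P_0:=(\frac32(R-1)^{-\kappa},1-R)$ and $P_1:=P_0+(1,R)$. For $n\ge2$, the numbers $m\cdot z$ are dense in $\R$. So for each $T$, the set of $x_0\in\R$ such that
\[
1<(x_0+m\cdot z)\|Rm\|^\kappa<2\qquad\mbox{for some $m\in\Z^n$ with }\|m\|>T
\]
is open and dense. By Baire's theorem, some $x_0$ admits infinitely many such $m$, and we use the coset $(x_0,0)+L_R$.

The quantity $x\|y\|^\kappa$ is invariant under $\db_0$. Hence there are $l_i\in\Z$ such that $\xi_i:=\db_0^{l_i}P_i$ satisfies $1\le\|y\|<2$ and $2^{-\kappa}<x<2$. Choose $0<\delta_R<1$ with $2\delta_R\|\db_0^{l_i}\|\le1$ for all $i$.

\emph{Step 2: choice of $\alpha$.} We construct $\alpha$ so that (C1) holds and, for every $R\ge3$ and $g\in\mathcal G$, there are
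\begin{equation}\label{star}
j(g)\ge R+\max_i|l_i|\quad\mbox{and}\quad v_i(g)\in\db_0^{j(g)}\Gamma_\alpha\quad\mbox{with}\quad\|v_i(g)-g(P_i-P_0)\|<\delta_R
\end{equation}
for $0\le i\le r_R$. The differences $P_i-P_0$ are fixed integer combinations of the vectors $(z_\ell,Re_\ell)$, and $\mathcal G$ is compact. So for each $R$ it is enough to secure Lemma~\ref{lem:plant}(1) for a suitable finite list of data $(R,g,\gep,J)$. We can then take $j(g)$ and $v_i(g)$ to be measurable functions with finitely many values.

Enumerate all these data in order of increasing $R$, and let $R_\nu$ be the value of $R$ in the $\nu$th item. Starting from any Diophantine $\alpha_0$, obtain $\alpha_\nu$ by applying Lemma~\ref{lem:plant} to $\alpha_{\nu-1}$ and the $\nu$th item. Item (1) is an open condition on $\alpha$. By decreasing $\gep$ at each step, we ensure that $\gep\le2^{-\nu-1}$ at step $\nu$, and that $\alpha_\nu$ converges to a point $\alpha$ satisfying all these open conditions. This gives \eqref{star}. Iterating (2) and passing to the limit, we get
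\[
\omega_\alpha(k)\ge\tfrac12\min\{c_1R_\nu^\kappa,\ \omega_{\alpha_\nu}(k)\},\qquad k\ne0,\ \nu\ge1.
\]
Each $\alpha_\nu$ is Diophantine, $\kappa>n+1$ and $R_\nu\to\infty$. Hence $\omega_\alpha(k)\to\infty$ as $\|k\|\to\infty$.

Now fix $T>0$, and suppose that $\|\db_0^j(x,k)\|\le T$ with $j\ge0$ and $(x,k)\in\Gamma_\alpha\bs\{0\}$. Then $|x|\le T$ and $\omega_\alpha(k)\le|x|\|k\|^\kappa\le T^{\kappa+1}$. So $(x,k)$ belongs to a finite set. Also $x\ne0$, since otherwise $\omega_\alpha$ would vanish at all multiples of $k$. Thus $2^{\kappa j}|x|\le T$ bounds $j$, and (C1) follows.

\emph{Step 3: multiplicity.} Let $U$ be absorbing for $\db_0$. Let $r=1$ if $n=1$, and let $r\in\N$ be arbitrary if $n\ge2$. Take $R\ge\max\{r,3\}$. Choose $g\in\mathcal G$ at random, with $s,s',O$ independent and uniformly distributed. By the bounds on $\xi_i$, each $g\xi_i$ lies in $\Delta_6$ and has a density bounded by a constant $C_0$ depending only on $n$. Independently of $g$, choose $\eta$ uniformly in $\Delta_{\delta_R}$ and $\eta'$ uniformly in $\Delta_{2\delta_R}$. Put
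\[
P_i':=gP_0+\eta+v_i(g),\qquad0\le i\le r.
\]
Given $g$, the vector $P_i'-gP_i$ is uniform on a ball of radius $\delta_R$ inside $\Delta_{2\delta_R}$, by \eqref{star}. So the law of $\db_0^{l_i}P_i'$ is at most $2^d$ times the law of $g\xi_i+\db_0^{l_i}\eta'$. It is therefore supported in $\Delta_7$ and has density at most $2^dC_0$. The probability that $\db_0^{l_i}P_i'\notin\db_0^RU$ for some $i\le r$ is thus at most
\[
(r+1)2^dC_0\,|\Delta_7\bs\db_0^RU|,
\]
which is less than one for large $R$. Since $j(g)+l_i\ge R$, with positive probability all the points $\db_0^{-j(g)}P_i'$, $0\le i\le r$, belong to $U$. They are congruent modulo $\Gamma_\alpha$. They are distinct because $\|gP_i-gP_{i'}\|\ge R>2\delta_R$ for $i\ne i'$. Their laws are absolutely continuous because of $\eta$. Hence the multiplicity of $U$ exceeds $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
We start with two observations, valid under (C1). Fix $R$ and let $j$ be so large that $\dn^j\Delta_R$ packs. By \eqref{pack},
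\begin{equation}\label{tail}
|\{\xi\in\Delta_R:\dn^j\xi\in\dn^{j+l}T_R+\gL\}|\le D^{-l}|T_R|,\qquad l\ge0.
\end{equation}
Also, for each $\xi\in X_{R,j}$ the coset $\dn^j\xi+\gL$ contains distinct points
\begin{equation}\label{chain}
p_i\in\dn^{j_i}\Delta_R,\qquad 0\le i\le r,\qquad j\le j_0\le\cdots\le j_r.
\end{equation}
Thus a lower bound on $j_r-j$ gives an upper bound on $|X_{R,j}|$.

(i) Choose $\rho_1>\max\{\rho,1\}$ such that $\gamma:=\log D/\log\rho_1$ satisfies $\gamma\gep r>1$. Since $\|\dn^l\|\le C\rho_1^l$ for $l\ge0$, the points in \eqref{chain} satisfy, for large $j$,
\[
j^\gep\le\lambda_{j_i}\le\|\db^{j_i}(p_{i+1}-p_i)\|\le C\rho_1^{j_{i+1}-j_i},\qquad0\le i<r.
\]
Multiplying these inequalities gives $D^{j-j_r}\le Cj^{-\gamma\gep r}$. By \eqref{tail} we get $|X_{R,j}|\le Cj^{-\gamma\gep r}$, and Lemma~\ref{lem:BC} applies.

(ii) By (i), it is enough to show that $\lambda_j$ grows exponentially. For the first assertion we average over lattices, in the spirit of \cite{BL}. Fix $\db$ with $D>1$, and let $P$ range over a compact set of invertible matrices. Put $u:=D^{j/(2d)}$. For $k\in\dZ\bs\{0\}$, the set of $P$ with $\|\db^jPk\|\le u$ has measure at most $C\|k\|^{-d}u^dD^{-j}$. This is seen by integrating first over the column of $P$ that multiplies the largest entry of $k$. The set is empty unless $\|k\|\le Cu\|\dn^j\|$, so the sum over $k$ is at most $CjD^{-j/2}$. By the Borel--Cantelli lemma, for almost every $P$ the shortest vectors of $(P^{-1}\db P)^j\dZ$ grow exponentially. By Fubini's theorem, there is a $P$ for which this holds for almost every $\db$ with $D>1$. Conjugation by $P$ preserves null sets, and the assertion follows.

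For the second assertion, the real Jordan form gives $\|\db^jk\|\asymp\|A^jLk\|$, where $A$ is a positive diagonal matrix and $L$ is invertible with real algebraic entries. For each nonzero subspace $V$ spanned by integer vectors, the covolume of $A^jL(V\cap\dZ)$ in its span is $\asymp e^{\tau(V)j}$ for $j\ge0$, with some $\tau(V)\in\R$. This is because $A$ acts diagonally on exterior powers. The parametric form of Schmidt's subspace theorem \cite[Theorem~3 and Section~1.3]{BdS} states that, for such $A$ and $L$,
\[
\lim_{j\to\infty}\frac1j\log\min_{k\in\dZ\bs\{0\}}\|A^jLk\|=\min_V\frac{\tau(V)}{\dim V}.
\]
By (C1) and Minkowski's theorem, each of these covolumes tends to infinity. So every $\tau(V)$ is positive, and the limit is positive.

(iii) Necessity is part of Theorem~\ref{thm:frame}. Assume (C1). If $\dm$ is expansive, then $r(\dm)=1$ by (i). Otherwise, since $D>1$, the eigenvalues of $\db$ are real and have moduli $a$ and $1/b$ with $a>b\ge1$. Take $r=2$ in \eqref{chain}. In the corresponding eigencoordinates, the nonzero lattice vectors $p_1-p_0=(x_1,y_1)$ and $p_2-p_1=(x_2,y_2)$ satisfy
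\[
|x_1|\le Ca^{-j_0},\quad|y_1|\le Cb^{j_1},\qquad|x_2|\le Ca^{-j_1},\quad|y_2|\le Cb^{j_2}.
\]
If they are parallel, then the shorter one satisfies both $|x|\le Ca^{-j_1}$ and $|y|\le Cb^{j_1}$. This gives $\lambda_{j_1}\le C$, which is impossible for large $j$. So they are independent, and
\[
c\le|x_1y_2-x_2y_1|\le Ca^{-j}b^{j_2}\le CD^{-j}a^{j_2-j}.
\]
Thus $j_2-j\ge cj$ for large $j$. By \eqref{tail}, $|X_{R,j}|$ decays exponentially, and Lemma~\ref{lem:BC} gives $r(\dm)\le2$. The value $2$ occurs by Proposition~\ref{prop:example}, which also proves (iv).
\end{proof}

\end{document}
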